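\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bf\Large Gluon Crystals Break Chiral Symmetry}\\[4mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\begin{quote}
A gluon field that is periodic in space, symmetric under parity, and of
half-integer Chern-Simons number in each cell of volume $v$ forces the
spectral density of the euclidean Dirac operator to be at least $1/(\pi v)$
at every eigenvalue. The strength of the field and its dependence on time
are arbitrary. The quark condensate is therefore at least $1/v$ in the chiral
limit, although the topological charge vanishes. The bound is sharp: in
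static $SU(2)$ fields of this kind the condensate is an odd multiple of
$1/v$, and generically it equals $1/v$. One of these fields solves the
Yang-Mills equations.
\end{quote}

\section{The Gluon Background}

This paper proves that a large class of smooth gluon fields gives quarks a
condensate that survives the limit of zero quark mass.
Cahill~\cite{Cahill} proposed that slowly varying, nearly abelian fields do
this, and he worked out the case of a constant field $\vec A_8$. But his order
parameter, $\frac{\pi}{3}(m_u+m_d)(g|\vec A_8|)^2$, vanishes with the quark
masses, and a constant $\vec A_8$ is a pure gauge. We shall see that no
constant vector potential does better, and that a topological condition
supplies what is missing.

Let $\Gamma$ be a lattice in $\R^3$ with cell volume $v$ and dual lattice
$\Gamma^*$, and let $\T=\R^3/\Gamma$. I use the temporal gauge and absorb the
coupling into the field. Consider smooth $SU(3)$ potentials on $\R\times\T$ of
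the form
\begin{equation}
\cA_j(t,x)=\begin{pmatrix}A_j+a_j&0\\0&-2a_j\end{pmatrix},
\qquad A_j=\tfrac12A_j^b\tau_b ,
\end{equation}
in which the $SU(2)$ field $A$ acts on red and green quarks and the abelian
field $a$ points in direction 8 of color space. Call $\cA$ a \emph{symmetric
crystal} if
\begin{equation}
\begin{split}
A_j(t,x)&=-U(x)A_j(t,-x)U(x)^{-1}+iU(x)\partial_jU(x)^{-1},\\
a_j(t,x)&=a_j(t,-x)
\end{split}
\label{parity}
\end{equation}
for a smooth map $U:\T\to SU(2)$ with $U(-x)=U(x)^{-1}$. The first line says
that $A$ is invariant under parity up to the gauge transformation $U$. Call the
crystal \emph{odd} if the winding number $\deg U$ is odd.

The Chern-Simons number of $A$ in a cell changes sign under parity and shifts by
the winding number under a gauge transformation, so it equals
$\pm\frac12\deg U$ at all times. That of $a$ is zero because
$a\cdot\nabla\times a$ is odd in $x$. Odd crystals thus have half-integer
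Chern-Simons number, and the topological charge in any cell during any
interval of time is zero.

The hamiltonian of a right-handed quark and the euclidean Dirac operator are
\begin{equation}
H(t)=\sigma\cdot(-i\nabla-\cA),\qquad
\cD=-i\rho_3\partial_t+\rho_1H(t),
\label{dirac}
\end{equation}
where the $\rho$'s are a further set of Pauli matrices and $\rho_2$ is the
chirality. The operator $\cD$ is essentially self-adjoint on smooth functions
of compact support~\cite{Chernoff}. Let $\chi(x)$ be the characteristic
function of a cell, and let $\zeta(t)$ be any smooth real function of compact
support with $\int\zeta^2dt=1$. The spectral measure $\mu$ per unit
four-volume is defined by
\begin{equation}
\int f\,d\mu=\frac1v\Tr\left[\zeta\chi\,f(\cD)\,\chi\zeta\right].
\end{equation}
The condensate $-\langle\bar\psi\psi\rangle$ of one flavor of mass $m>0$,
averaged over a cell and with weight $\zeta^2$ over time, is~\cite{BC}
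\begin{equation}
\Sigma(m)=\int_{|\lambda|<\Lambda}\frac{m}{\lambda^2+m^2}\,d\mu(\lambda).
\label{Sigma}
\end{equation}
The gauge-invariant cutoff $\Lambda$ drops out as $m\to0$.

The main result is that \emph{in every odd crystal, whatever its strength and
its dependence on time, and for every $\zeta$,}
\begin{equation}
d\mu(\lambda)\ \ge\ \frac{d\lambda}{\pi v}\quad\text{on all of }\R,
\qquad\text{and so}\qquad
\Sigma(m)\ \ge\ \frac{2}{\pi v}\arctan\frac{\Lambda}{m}.
\label{main}
\end{equation}
In particular $\liminf_{m\to0}\Sigma(m)\ge1/v$. I prove this in sections 2
and 3. In section 4 I show that the constant is the best possible, and in
section 5 that the class contains a solution of the field equations.

The bounds of Vafa and Witten~\cite{VW} hold in every gauge field, but they
guarantee only of order $\lambda^4$ modes per unit volume below $\lambda$,
and a condensate needs of order $\lambda$. A uniform magnetic field gives a
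condensate that vanishes as $m\ln m$~\cite{GMS}. A uniform self-dual field
carries topological charge and gives one that diverges as
$1/m$~\cite{Leutwyler}. The instanton liquid gives a finite condensate within
an approximation~\cite{DP}. Chiral symmetry breaking has been proved on the
lattice for $U(N)$ gauge theory with $N\le4$ at infinite coupling~\cite{SS} and
for four-fermion models~\cite{GK,FG}. Those theorems treat interacting systems
at a fixed lattice spacing, while (\ref{main}) holds in the continuum, one
field at a time. To my knowledge it is the first bound that forces a
condensate throughout an infinite-dimensional class of smooth fields of zero
topological charge.

The proof joins three known ideas. The first is that parity-symmetric fields
fall into classes of integer and of half-integer Chern-Simons
number~\cite{Axenides}, the latter containing the sphaleron~\cite{KM} with its
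fermion zero mode~\cite{Ringwald}. The second is the mod 2
index~\cite{AS}, whose finite-dimensional form gives flat bands in
tight-binding models with an odd number of sublattices~\cite{Mallick}. (The
flat bands of planar Dirac operators in periodic $SU(2)$ fields~\cite{Sheffer}
arise instead from tuning a parameter.) The third is that a wire with
time-reversal symmetry and an odd number of channels has a channel that cannot
be reflected~\cite{Ando,Sadel}. Here the wire runs along euclidean time.

\section{A Particular Crystal}

On a cubic lattice of spacing $L$ let
\begin{equation}
w_0=2-\sum_{j=1}^3\cos\frac{2\pi x_j}{L},\qquad
w_j=\sin\frac{2\pi x_j}{L},\qquad
U=\frac{w_0+i\vec w\cdot\vec\tau}{\sqrt{w_0^2+\vec w^{\,2}}}.
\end{equation}
Where $\vec w=0$, the function $w_0$ is $-1$, $1$, $3$, or $5$, so $U$ is
smooth. It obeys $U(-x)=U(x)^{-1}$. It takes the value $-1$ only at $x=0$, and
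its jacobian there is not zero, so $\deg U=\pm1$.

For this or any other $U$ with $U(-x)=U(x)^{-1}$, define
\begin{equation}
A_j^{(s)}=s\,iU\partial_jU^{-1}.
\label{path}
\end{equation}
Differentiating $U(-x)=U(x)^{-1}$ shows that
$UA^{(s)}_j(-x)U^{-1}=A^{(s)}_j(x)$. The right-hand side of the first line of
(\ref{parity}) therefore turns $A^{(s)}$ into $A^{(1-s)}$, and $A^{(1/2)}$ is a
symmetric crystal. Our particular $U$ thus gives an explicit odd crystal.
Its potential is of order $1/L$ and its gradient of order $1/L^2$, so it is
as weak and as slowly varying as we please.

For fixed $U$ the conditions (\ref{parity}) define an affine space. We may add
to $A^{(1/2)}$ any $B$ with $B_j(t,x)=-UB_j(t,-x)U^{-1}$ and any even abelian
field $a$, however strong. Cahill's constant $\vec A_8$ is one such $a$.

Let us count the zero modes of a symmetric crystal at a fixed time. Blue quarks
can only add to $\mu$, so I drop them until section 4. Red and green quarks of
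Bloch momentum $k$ have the hamiltonian
\begin{equation}
H_k=\sigma\cdot(-i\nabla+k-A-a)
\end{equation}
on $\mathfrak h=L^2(\T;\mathbb C^2\otimes\mathbb C^2)$. It is self-adjoint and
has compact resolvent. With $K$ denoting complex conjugation, define
\begin{equation}
(P\psi)(x)=U(x)\psi(-x),\qquad \Theta=\sigma_2\tau_2K,\qquad C=\Theta P .
\end{equation}
The antiunitary operator $\Theta$ reverses $i$, $\sigma_j$, and $\tau_b$, and it
commutes with $SU(2)$ matrices and hence with $P$. Since $\Theta^2=P^2=1$, also
$C^2=1$. Now split $H_k$ into $\sigma\cdot(-i\nabla-A)$ and $\sigma\cdot(k-a)$.
The first part commutes with $\Theta$ and by (\ref{parity}) anticommutes with
$P$. The second anticommutes with $\Theta$ and commutes with $P$. Therefore
\begin{equation}
CH_kC=-H_k
\label{anti}
\end{equation}
for \emph{every} $k$.

The spectrum of $H_k$ is thus symmetric, and the number of eigenvalues in an
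interval $[-E,E]$ has the same parity as $\dim\ker H_k$. That number is
unchanged by small bounded perturbations if $E$ is not an eigenvalue. So the
parity of $\dim\ker H_k$ is the same for all $k$ and all symmetric crystals
with a given $U$.

To find this parity, take $a=0$ and $k\notin\Gamma^*$, and let $H^{(s)}$ be
the hamiltonian $H_k$ in the field (\ref{path}). The operator $H^{(0)}$ has the
nonzero eigenvalues $\pm|k+q|$ with $q\in\Gamma^*$, and
$H^{(1)}=UH^{(0)}U^{-1}$. The net number of eigenvalues that cross zero upward
as $s$ goes from 0 to 1 is the index of the Dirac operator on $S^1\times\T$ in
the bundle glued by $U$, which is $\pm\deg U$~\cite{APS}. The family is analytic
in $s$, so zero modes occur at only finitely many $s$.

The computation that gave (\ref{anti}) now gives $CH^{(s)}C=-H^{(1-s)}$.
Hence for small $\epsilon$ the flows over $[0,\frac12-\epsilon]$ and
$[\frac12+\epsilon,1]$ are equal. Suppose that $H^{(1/2)}$ has $\ell$ zero
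modes and that $\ell_+$ of them have become positive at $s=\frac12+\epsilon$.
Then $\ell_+$ of them are negative at $s=\frac12-\epsilon$, and the flow over
the middle interval is $2\ell_+-\ell$. The total flow is congruent to $\ell$
mod 2. We conclude that
\begin{equation}
\dim\ker H_k\equiv\deg U\pmod 2
\label{mod2}
\end{equation}
for every symmetric crystal, at every time and every $k$.

\section{The Breaking of Chiral Symmetry}

When the field depends on time, the zero modes (\ref{mod2}) mix with all the
other levels, and no adiabatic argument is available. What survives is the
oddness of the number of levels.

Let $\cD_k=-i\rho_3\partial_t+\rho_1H_k(t)$ on
$L^2(\R;\mathfrak h\oplus\mathfrak h)$. By the Bloch decomposition, the red and
green quarks contribute to $v\int f\,d\mu$ the average of
$\Tr[\zeta f(\cD_k)\zeta]$ over the Brillouin zone. So (\ref{main}) will follow
if
\begin{equation}
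\Tr\left[\zeta f(\cD_k)\zeta\right]\ \ge\ \frac1\pi\int f(\lambda)\,d\lambda
\label{goal}
\end{equation}
for each $k$ and each continuous $f\ge0$ of compact support. I first prove
this for finitely many levels and then remove the truncation.

Let $h(t)$ be a continuous hermitian $n\times n$ matrix that is constant for
large $|t|$. Assume that $h^\tp=-h$ and that $n$ is odd, and set
$D=-i\rho_3\partial_t+\rho_1h$. For $\im z>0$ the equation $D\psi=z\psi$ for
$\psi=(u,w)$ reads
\begin{equation}
\dot u=i(zu-hw),\qquad \dot w=i(hu-zw).
\label{ode}
\end{equation}
Where $h$ is constant with eigenvalues $E$, the solutions go as
$\exp(\pm it\sqrt{z^2-E^2})$, and the root is never real. So the solutions
that decay as $t\to+\infty$ form a space of dimension $n$, as do those that
decay as $t\to-\infty$. The hermiticity of $h$ gives
\begin{equation}
\frac{d}{dt}\left(|u|^2-|w|^2\right)=-2\im z\left(|u|^2+|w|^2\right).
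\end{equation}
A nonzero solution of the first kind therefore has $|u|>|w|$ at all times, and
one of the second kind has $|w|>|u|$. The two spaces are thus graphs
\begin{equation}
w=r_+(t)\,u\qquad\text{and}\qquad u=r_-(t)\,w
\end{equation}
of reflection matrices with $\|r_\pm\|<1$.

The antisymmetry of $h$ gives a second identity. For any two solutions of
(\ref{ode}),
\begin{equation}
\frac{d}{dt}\left(u_1^\tp w_2+w_1^\tp u_2\right)
=i\,u_1^\tp(h+h^\tp)u_2-i\,w_1^\tp(h+h^\tp)w_2=0 .
\end{equation}
If both decay at $+\infty$, the conserved quantity is zero, and so
$r_+^\tp=-r_+$. Because $n$ is odd, $\det r_+=0$. Hence the eigenvalues
$\xi_1,\dots,\xi_n$ of $X=r_-r_+$ lie inside the unit circle, and one of them
is zero.

The kernel $G(t,s)$ of $(D-z)^{-1}$ decays on both sides of $t=s$ and jumps
there by $i\rho_3$. So with $n\times2n$ matrices $\alpha$ and $\beta$,
\begin{equation}
G(s+0,s)=\begin{pmatrix}\alpha\\ r_+\alpha\end{pmatrix},\qquad
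G(s-0,s)=\begin{pmatrix}r_-\beta\\ \beta\end{pmatrix},
\end{equation}
and the jump conditions are $\alpha-r_-\beta=(i,0)$ and
$r_+\alpha-\beta=(0,-i)$. They give $\alpha=i(1-X)^{-1}(1,r_-)$. The jump is
traceless, so
\begin{equation}
\tr G(s\pm0,s)=i\tr\frac{1+X}{1-X},\qquad
\im\tr G(s\pm0,s)=\sum_{j=1}^n\frac{1-|\xi_j|^2}{|1-\xi_j|^2}\ \ge\ 1 .
\label{key}
\end{equation}
Every term of the sum is positive, and the term with $\xi_j=0$ equals 1.

The positive operator $\im(D-z)^{-1}$ has a continuous kernel, because the
jumps at $z$ and $\bar z$ cancel. Its trace against $\zeta^2$ is therefore the
integral of the diagonal (\ref{key}), and
\begin{equation}
\Tr\left[\zeta\,\frac{y}{(D-\lambda)^2+y^2}\,\zeta\right]\ge1
\qquad(\lambda\in\R,\ y>0).
\end{equation}
Multiplying by $f(\lambda)/\pi$, integrating over $\lambda$, and letting
$y\to0$, we obtain (\ref{goal}) for $D$ by Stieltjes inversion.

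Now fix $k$ in an odd crystal, and write $H_k(t)=H_*+V(t)$ with $H_*=H_k(0)$.
Let $\Pi_N$ project on the eigenvalues of $H_*$ in $[-N,N]$. By (\ref{anti})
and (\ref{mod2}), $\Pi_N$ commutes with $C$ and has odd rank. With a smooth
real function $\theta$ of compact support that equals 1 near the origin, put
\begin{equation}
\cD_*=-i\rho_3\partial_t+\rho_1H_*,\qquad
V_N=\theta(t/N)\,\Pi_NV(t)\Pi_N,\qquad \cD_N=\cD_*+\rho_1V_N .
\end{equation}
The range of $\Pi_N$ has an orthonormal basis of vectors fixed by $C$. In that
basis $C$ is complex conjugation, so $H_*+V_N(t)$ is a purely imaginary
hermitian matrix, and hence antisymmetric. The operator $\cD_N$ is thus the
direct sum of an operator $D$ of the kind just treated and an operator on the
complement, which adds a non-negative amount to the trace. So $\cD_N$ obeys
(\ref{goal}).

It remains to show that the traces converge as $N\to\infty$. On smooth
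functions of compact support, which form a core for $\cD_k$, we have
$\cD_N\psi\to\cD_k\psi$. It follows~\cite[Theorems VIII.25 and VIII.20]{RS}
that $\varphi(\cD_N)\to\varphi(\cD_k)$ strongly, where $\varphi=\sqrt f$.

Let $J=(1-\partial_t^2+H_*^2)^{1/2}=(1+\cD_*^2)^{1/2}$. For integer $s$ the
norms $\|\psi\|_s=\|J^s\psi\|$ are equivalent to the Sobolev norms. Since
$\Pi_N$ commutes with $J$, the operators $V_N$ are bounded in these norms,
uniformly in $N$, on functions supported in a fixed interval of time. If
$\zeta_1$ and $\zeta_2$ are cutoffs in time with $\zeta_2=1$ on the support of
$\zeta_1$, then
$\cD_*\zeta_1\psi=\zeta_1\cD_N\psi-i\rho_3\dot\zeta_1\psi-\rho_1V_N\zeta_1\psi$,
and so
\begin{equation}
\|\zeta_1\psi\|_{s+1}\le c\left(\|\zeta_2\cD_N\psi\|_s+\|\zeta_2\psi\|_s\right)
\qquad(s=0,1,2)
\end{equation}
with $c$ independent of $N$. Three applications give
$\|\zeta\psi\|_3\le c'\sum_{j=0}^3\|\cD_N^j\psi\|$, and the same holds for
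$\cD_k$. Because $\varphi$ has compact support, the operators
\begin{equation}
Y_N=J^3\zeta\,\varphi(\cD_N),\qquad Y=J^3\zeta\,\varphi(\cD_k)
\end{equation}
are uniformly bounded. On the domain of $J^3$ the adjoints
$Y_N^\dagger=\varphi(\cD_N)\zeta J^3$ converge strongly to $Y^\dagger$, and so
they do everywhere.

Finally let $S=\tilde\zeta J^{-3}$, with $\tilde\zeta$ a cutoff equal to 1 on
the support of $\zeta$. Its squared Hilbert-Schmidt norm is a constant times
$\sum(1+E^2)^{-5/2}$, summed over the eigenvalues of $H_*$. This sum is finite
because $O(N^3)$ of them lie in $[-N,N]$. Hence
$Y_N^\dagger S^\dagger\to Y^\dagger S^\dagger$ in the Hilbert-Schmidt norm.
Since $\zeta\varphi(\cD_N)=SY_N$,
\begin{equation}
\Tr\left[\zeta f(\cD_N)\zeta\right]=\|SY_N\|_{\rm HS}^2\ \longrightarrow\
\|SY\|_{\rm HS}^2=\Tr\left[\zeta f(\cD_k)\zeta\right].
\end{equation}
This proves (\ref{goal}) and with it the main result (\ref{main}).

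\section{Static Ground States}

In any static periodic field $\cD^2=-\partial_t^2+H^2$. If $\nu$ is the density
of states of $H$ per unit volume, then (\ref{Sigma}) becomes
\begin{equation}
\Sigma(m)=\int d\nu(E)\int_{\omega^2+E^2<\Lambda^2}\frac{d\omega}{\pi}\,
\frac{m}{\omega^2+E^2+m^2}.
\end{equation}
The inner integral is at most 1. As $m\to0$ it tends to 1 if $E=0$ and to 0
otherwise. By dominated convergence,
\begin{equation}
\Sigma_0\equiv\lim_{m\to0}\Sigma(m)=\nu(\{0\}).
\label{atom}
\end{equation}
For a constant potential, abelian or not, $\det\sigma\cdot(p-\cA)$ is a nonzero
polynomial in the momentum $p$. It vanishes only on a set of measure zero, and
so $\Sigma_0=0$.

Take instead a static symmetric crystal with $a=0$. The blue quarks are then
free and add nothing to (\ref{atom}). The family $H_k$ is analytic, so
$\dim\ker H_k$ equals its minimum $d$ for almost all $k$. By (\ref{mod2}) the
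condensate is quantized,
\begin{equation}
\Sigma_0=\frac dv,\qquad d\equiv\deg U\pmod2 .
\label{quant}
\end{equation}

The ground state is explicit. In a large box, each eigenmode of $H$ with energy
$E$ gives a right-handed and a left-handed quark mode with the hamiltonian
$E(b_R^\dagger b_R-b_L^\dagger b_L)+m(b_R^\dagger b_L+b_L^\dagger b_R)$. The
filled level is created by
$\cos\vartheta\,b_L^\dagger-\sin\vartheta\,b_R^\dagger$, where
$\tan2\vartheta=m/E$ and $0<\vartheta<\pi/2$, and it contributes
$m/\sqrt{E^2+m^2}$ to the condensate. Let $|0\rangle$ be the massless state in
which all levels of negative energy and the left-handed zero modes are filled.
As $m\to0$ the ground state tends to
\begin{equation}
|\Omega\rangle=\prod_{\rm zero\ modes}
\frac{1-b_R^\dagger b_L}{\sqrt2}\;|0\rangle .
\end{equation}
The operator $b_R^\dagger b_L$ creates a quark of Bloch momentum $k$ and an
antiquark of Bloch momentum $-k$. In an odd crystal these pairs, which are of
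the kind envisaged in~\cite{Cahill}, occur throughout the Brillouin zone with
an amplitude that stays finite as $m\to0$. With $n_f$ flavors, chiral rotations
take $|\Omega\rangle$ into other ground states of the massless hamiltonian,
and only the vector subgroup of $SU(n_f)\times SU(n_f)$ leaves it invariant.

I now show that $d\le1$ on an open dense set of the static symmetric crystals
with $a=0$ and a given $U$. Fix $k$ with $2k\notin\Gamma^*$. The condition
$\dim\ker H_k\le1$ is open. To see that it is dense, suppose that the kernel
contains orthonormal vectors $\psi$ and $\phi$, which we may take to be fixed by
$C$. It is enough to find a perturbation $W=-\sigma\cdot B$ that preserves
(\ref{parity}) and has $\langle\psi,W\phi\rangle\ne0$. For then, by first-order
perturbation theory, a small multiple of $W$ lowers the dimension of the
kernel, and we can repeat the step.

For any smooth periodic $SU(2)$ field $B$, the operator $\frac12(W-CWC)$ is an
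allowed perturbation, and its matrix element is $i\im\langle\psi,W\phi\rangle$.
If all of these vanish, then at every point
\begin{equation}
\im\left(\psi^\dagger\sigma_j\tau_b\,\phi\right)=0\qquad(j,b=1,2,3).
\label{nine}
\end{equation}
Choose an orthonormal basis of $\mathbb C^2\otimes\mathbb C^2$ fixed by
$\Theta$. In it $\sigma\cdot(-i\nabla-A)$ is a real differential operator, and
the nine matrices $\sigma_j\tau_b$ span the real symmetric traceless $4\times4$
matrices. Write $e^{ik\cdot x}\psi=\psi_1+i\psi_2$ and
$e^{ik\cdot x}\phi=\phi_1+i\phi_2$. All four real parts and imaginary parts are
zero modes on $\R^3$. By (\ref{nine}) the quadratic form
\begin{equation}
Q(y)=(\psi_1\cdot y)(\phi_2\cdot y)-(\psi_2\cdot y)(\phi_1\cdot y)
\end{equation}
on $\R^4$ is a multiple of $|y|^2$. It vanishes for $y$ orthogonal to $\psi_1$
and $\psi_2$, so $Q=0$.

Suppose that a zero mode $\eta'$ equals $F\eta$ on an open set, where $F$ is a
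smooth real function and $\eta$ is a zero mode that does not vanish there. Then
$(\sigma\cdot\nabla F)\eta=0$, so $F$ is locally constant. By unique
continuation~\cite{Aronszajn}, $\eta'$ is a constant multiple of $\eta$
everywhere. If $\psi_1$ and $\psi_2$ were linearly dependent at every point,
$e^{ik\cdot x}\psi$ would therefore be a constant times a real function, which
requires $2k\in\Gamma^*$. So they are independent on some open set. There
$Q=0$ implies $\phi_1=F\psi_1$ and $\phi_2=F\psi_2$ with $F$ real, by unique
factorization of polynomials. Then $\phi$ is a constant multiple of $\psi$,
contrary to their orthogonality.

Thus for generic static $SU(2)$ crystals
\begin{equation}
\Sigma_0=\begin{cases}1/v&\text{if the Chern-Simons number is a half-integer,}\\
0&\text{if it is an integer.}\end{cases}
\label{generic}
\end{equation}
The constant in (\ref{main}) cannot be raised, and the hypothesis that the
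crystal be odd cannot be dropped.

\section{A Classical Solution}

Some odd crystal is a stationary point of the Yang-Mills action. To find one,
minimize the magnetic energy $\mathcal E(A)=\int_\T\tr F_{jk}F_{jk}$ over the
static $SU(2)$ potentials in the Sobolev space $W^{1,2}$ that obey
(\ref{parity}) with some $U\in W^{2,2}$ of odd degree satisfying
$U(-x)=U(x)^{-1}$. Such maps $U$ are continuous in three dimensions. The set is
not empty, by section 2. It is gauge invariant, because a gauge transformation
$\gamma\in W^{2,2}$ replaces $U(x)$ by $\gamma(x)U(x)\gamma(-x)^{-1}$ and so
changes its degree by $2\deg\gamma$.

By Uhlenbeck's compactness theorem~\cite{Uhlenbeck,Wehrheim}, any sequence of
$W^{1,2}$ connections on $\T$ whose curvatures are bounded in $L^2$ has a
subsequence that converges weakly in $W^{1,2}$ after $W^{2,2}$ gauge
transformations. Apply this to a minimizing sequence $A_n$ with maps $U_n$.
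The condition (\ref{parity}) may be written as
\begin{equation}
\partial_jU(x)=i\left[A_j(x)U(x)+U(x)A_j(-x)\right].
\label{Ueq}
\end{equation}
Since $W^{1,2}\subset L^6$, the derivatives of $U_n$ are bounded in $L^6$.
Differentiating (\ref{Ueq}) then bounds $U_n$ in $W^{2,2}$. So a subsequence
of the $U_n$ converges weakly in $W^{2,2}$ and uniformly. The relations
(\ref{Ueq}) and $U(-x)=U(x)^{-1}$ and the oddness of the degree pass to the
limit. The energy is weakly lower semicontinuous, so the limit $A$ is a
minimizer.

The right-hand side of the first line of (\ref{parity}) is an affine involution
of the space of all potentials that preserves $\mathcal E$ and fixes $A$.
Every variation of $A$ is the sum of a part that is even under this involution
and a part that is odd. The first variation of $\mathcal E$ vanishes on the
even part by minimality and on the odd part by symmetry~\cite{Palais}. Thus $A$
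is a weak solution of $D_jF_{jk}=0$. A weak $W^{1,2}$ solution in three
dimensions is gauge equivalent to a smooth one~\cite{Wehrheim}, and then $U$ is
smooth by (\ref{Ueq}).

So \emph{for every lattice $\Gamma$ there is a smooth, static, periodic solution
of the source-free $SU(3)$ Yang-Mills equations in which the chiral limit of
the quark condensate is finite and at least $1/v$.} Garc\'{\i}a P\'erez and
van Baal~\cite{GPvB} found sphalerons on the three-torus numerically. I do not
know whether the minimizer is one of theirs, and I do not claim that it is
stable against variations that violate parity.

\section{Conclusions and Open Questions}

Gluon fields of zero topological charge, including weak and slowly varying
ones, can break chiral symmetry in the continuum. Periodicity, parity, and a
half-integer Chern-Simons number suffice. For the static crystal of section 2
the condensate is of order $(g|\vec A|)^3$ and does not depend on the quark
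mass as $m\to0$, in contrast to the $m(g|\vec A|)^2$ of~\cite{Cahill}. By
(\ref{generic}), the value $(260\ {\rm MeV})^3$ used there corresponds to a
cubic cell of side $0.76$ fm.

The bound (\ref{main}) holds for each field separately. It therefore holds
after averaging over odd crystals of cell volume $v$ with any probability
weight, even one that depends on $m$, as a quark determinant does. Averaging
also over the position and orientation of the lattice gives an ensemble that
is homogeneous and isotropic in space.

These results do not prove that chiral symmetry is broken in full QCD, whose
functional integral is not concentrated on symmetric crystals. The symmetry
(\ref{parity}) is essential to the argument at $m=0$. At finite mass it need
only be approximate. If a static odd crystal is changed by an arbitrary static
periodic $SU(3)$ field with $\|\sigma\cdot\delta\cA\|\le\delta$, then at each
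$k$ some level remains in $[-\delta,\delta]$, and these levels contribute at
least $m/(v\sqrt{m^2+\delta^2})$ to the condensate. Whether a symmetry that
holds only on average can protect a condensate all the way to $m=0$ is a
question I leave open.

\end{document}
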